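\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfB}{\mathsf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\frH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Lbs}{\mathrm{Lip}_{bs}}
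\newcommand{\lip}{\operatorname{lip}}
\renewcommand{\d}{\mathrm d}

\title{Contraction of a single nonlinear diffusion and\\ curvature conditions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact curvature content of the Wasserstein contractivity of one equation $\partial_t\rho=\Delta P(\rho)$ in a metric measure space. The pressure $P$ may be degenerate or singular, and the transport exponent $p\in(1,\infty)$ is arbitrary. In $\RCD(K_0,\infty)$ spaces, contraction in $W_p$ at a given rate is equivalent to an explicit family of Bakry-\'Emery conditions, whose dimension depends on $p$ and on $rP'(r)/P(r)$. For $p=2$ necessity holds with no a priori curvature bound. In particular, a space with quadratic Cheeger energy and the Sobolev-to-Lipschitz property is $\RCD^*(0,N)$ if and only if the flow of the R\'enyi entropy contracts $W_2$.
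\end{abstract}

\tableofcontents

\section{Introduction}

Lower bounds on the Ricci curvature can be read from the way diffusion acts on transport distances. By a theorem of \textsc{von Renesse-Sturm} \cite{vRS}, a manifold has $\mathrm{Ric}\ge K$ exactly when its heat flow contracts the Wasserstein distance $W_p$ at rate $K$, and the choice of $p$ is irrelevant.

In metric measure spaces $(X,\sfd,\mm)$ the dimensional theory is due to \textsc{Erbar-Kuwada-Sturm} \cite{EKS} and \textsc{Ambrosio-Mondino-Savar\'e} \cite{AMS}. They identified the metric Bakry-\'Emery condition $\BE(K,N)$ with $\RCD^*(K,N)$; see \cite{CM} for the passage to $\RCD(K,N)$. The main theorem of \cite{AMS} adds a third equivalent property: the equations
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta P(\rho)
\end{equation}
satisfy an evolution variational inequality in $W_2$ for \emph{all} the pressures which are regular, i.e.\ $\mathsf a\le P'\le\mathsf a^{-1}$, and obey McCann's condition $rP'\ge(1-1/N)P$. Contraction in $W_2$ is a consequence. Regularity excludes every power $P(r)=r^m$ with $m\ne1$, including the flow of the $N$-dimensional R\'enyi entropy itself.

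The purpose of this paper is to prove an equivalence for \emph{each single} equation \eqref{eq:pde}, regular or not, and for \emph{each} $p\in(1,\infty)$, in which contraction alone suffices. We call \emph{pressure} any $P\in C([0,\infty))\cap C^2((0,\infty))$ with $P(0)=0$ and $P'>0$ in $(0,\infty)$, and we set
\[
Q(r):=\frac{P(r)}r,\qquad m(r):=\frac{rP'(r)}{P(r)},\qquad R(r):=rP'(r)-P(r).
\]
For $m>0$ we define a dimension $N_p(m)\in(-\infty,0)\cup(1,\infty]$ by
\begin{equation}\label{eq:Np}
1-\frac1{N_p(m)}=\frac{m}{1+\theta_p(m-1)^2},\qquad \theta_p:=\frac{(p-2)^2}{4(p-1)}.
\end{equation}
Let $\sfS$ be the semigroup of \eqref{eq:pde}. Our main result, Theorem~\ref{thm:main}, states that in an $\RCD(K_0,\infty)$ space, whatever $K_0$ is, the estimate
\begin{equation}\label{eq:contr}
W_p(\sfS_t\rho,\sfS_t\sigma)\le e^{-\Lambda t}\,W_p(\rho,\sigma),\qquad t\ge0,
\end{equation}
holds for all bounded densities of equal finite mass \emph{if and only if}
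\begin{equation}\label{eq:family}
\BE\Big(\frac{\Lambda}{Q(r)},\,N_p(m(r))\Big)\quad\text{holds for every }r>0.
\end{equation}
For $p=2$ the implication from \eqref{eq:contr} to \eqref{eq:family} needs no curvature assumption. If in addition $\mm(X)<\infty$, the evolution variational inequality for the single entropy associated to $P$ joins the list of equivalent properties.

Theorem~\ref{thm:RCD} draws the consequences for $\RCD^*(K,N)$ spaces. McCann's condition is replaced by the optimal two-sided condition
\begin{equation}\label{eq:McCann}
m\ge\Big(1-\frac1N\Big)\big(1+\theta_p(m-1)^2\big).
\end{equation}
For $K\ge0$ these spaces are characterized by the $W_2$-contraction of $\partial_t\rho=\Delta\rho^{1-1/N}$, and one regular pressure does the same for all $K\in\R$. When $p\ne2$ a porous medium equation detects the upper bound on the dimension, which it cannot do for $p=2$. For instance, an $\RCD(K_0,\infty)$ space is $\RCD^*(0,3)$ if and only if $\partial_t\rho=\Delta\rho^2$ contracts $W_p$ with $p=6+2\sqrt6$.

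Let us compare this with earlier work. For $p=2$ in smooth spaces, contraction goes back to \textsc{Otto} \cite{Otto}, \textsc{Sturm} \cite{Sturm} and \textsc{Otto-Westdickenberg} \cite{OW}. Necessary conditions are found in \cite{Sturm,BC}, and negative dimensions in \cite{OT}. \textsc{De Ponti-Muratori-Orrieri} \cite{DMO} treat manifolds with a negative Ricci bound, and point out the lack of a nonlinear von Renesse-Sturm equivalence. The contraction criteria of \cite{EKS,BGGK} for metric measure spaces concern the heat flow, and the dimension enters through two different times or a correction term. For $p\neq2$, \textsc{V\'azquez} \cite{Vaz} showed that the porous medium equation in $\R^n$, $n\ge2$, is not contractive for large $p$, and \textsc{Huang-Liu} \cite{HL} recently found the exact interval of exponents. Thus the case $X=\R^n$, $P(r)=r^m$, $m>1$, $\Lambda=0$ of our theorem is due to them.

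Our method is built on the Hamiltonian approach of \cite{AMS}, on \textsc{Kuwada}'s duality \cite{Kuw}, and on \textsc{Bakry}'s self-improvement argument \cite{Bak} in the nonsmooth form of \textsc{Savar\'e} \cite{Sav}. The latter was used in \cite{Han,BHS} to change the exponent in gradient estimates for the heat flow. As in those two papers, an a priori $\RCD$ condition is kept when $p\ne2$, and we do not know whether it can be dropped. We do not treat $p=1,\infty$. The equivalence between $\BE(K,N)$ and $\RCD^*(K,N)$ is used and not reproved.

Section~\ref{sec:heu} explains formula \eqref{eq:Np} in a smooth setting. The rest of the paper has three parts.

\medskip\centerline{\bf Part I}\smallskip
Section~\ref{sec:flow} constructs $\sfS$ from solutions which are bounded away from zero. A weighted comparison estimate links these solutions to the integrable ones in both directions, also when $\mm(X)=\infty$.

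\medskip\centerline{\bf Part II}\smallskip
Section~\ref{sec:curves} collects the metric tools: Kantorovich duality and curves with bounded densities.

\medskip\centerline{\bf Part III}\smallskip
Section~\ref{sec:BE} identifies a nonlinear Bochner inequality with $\BE(k,N_p(m))$. Section~\ref{sec:suff} deduces contraction from an estimate for one step of the implicit Euler scheme. Section~\ref{sec:nec} proves the converse, by linearizing at densities which take essentially two values. The equivalence theorems are stated in Section~\ref{sec:equiv}.

\section{Contraction in $W_p$ via Hamiltonian estimates: a formal computation}\label{sec:heu}

Throughout the paper $q=p/(p-1)$; notice that $\theta_q=\theta_p$. On a weighted manifold let $\rho$ solve \eqref{eq:pde} and let $f$ solve $\partial_tf+P'(\rho)\Delta f=0$. Formal integrations by parts give
\[
\frac{\d}{\d t}\,\frac1q\int\rho|\nabla f|^q=\int P(\rho)\,|\nabla f|^{q-2}\,\cG_{q,m(\rho)}(f),
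\]
where
\begin{equation}\label{eq:G}
\cG_{q,m}(f):=\gamma_2(f)+(q-2)(a^2+y^2)+(m-1)\,\Delta f\,\big(\Delta f+(q-2)a\big).
\end{equation}
Here $\gamma_2$ is the iterated Carr\'e du Champ, $a$ is the component of $\nabla|\nabla f|$ along $\nabla f$, and $y$ is the length of the orthogonal component. Put
\begin{equation}\label{eq:bT}
b:=\Delta f-a,\qquad T:=\gamma_2(f)-a^2-2y^2,\qquad \kappa(q,m):=\frac{1+\theta_q(m-1)^2}{m}-1.
\end{equation}
Then $\cG_{q,m}=T+qy^2+m(q-1)a^2+(m-1)qab+(m-1)b^2$. Completing the square, with $q^2/(4(q-1))=1+\theta_q$, we find
\begin{equation}\label{eq:square}
\cG_{q,m}=T-\kappa(q,m)\,b^2+qy^2+m(q-1)\Big(a+\frac{(m-1)q}{2m(q-1)}\,b\Big)^2 .
\end{equation}
At a given point one can change $a$ and $y$ freely without affecting $\nabla f$, $b$ and $T$. So a lower bound on $\cG_{q,m}$ depends on $(q,m)$ only through $\kappa(q,m)=1/(N_p(m)-1)$. From this section we shall only use the definitions and the algebraic identity \eqref{eq:square}.

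\part{Nonlinear diffusion with degenerate or singular pressure}

\section{Dirichlet forms and nonlinear diffusion}\label{sec:flow}

\subsection{Setting}

As in \cite{AMS}, $(X,\sfd)$ is complete and separable, $\mm$ is a Borel measure with full support and $\mm(B_r(x_0))\le c_1e^{c_2r^2}$, and the Cheeger energy is quadratic. Integrals are taken with respect to $\mm$ unless otherwise indicated.

We write $\cE$, $\Gamma$, $\V$ for the Dirichlet form, its Carr\'e du Champ and its domain, and $\Delta$, $\D$ for the generator and its domain. We set $|\nabla f|:=\Gamma(f)^{1/2}$ and $\V_\infty:=\V\cap L^\infty$, and we let $\cE,\Gamma,\Delta$ ignore additive constants. $\Lbs$ is the class of Lipschitz functions with bounded support, and $\lip$ is the slope.

The heat flow $\mathsf H_t$ preserves mass, so $\int\Delta f=0$ if $f\in\D$ and $f,\Delta f\in L^1$. We set $\frH^\eta:=\int\mathsf H_{\eta s}k(s)\,\d s$ for a fixed probability density $k\in C_c^\infty(0,\infty)$. The operator $\Delta\frH^\eta$ is symmetric and bounded in $L^1$ and in $L^\infty$.

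\subsection{Densities bounded away from zero}

Let $\cL$ be the class of $\rho\in L^\infty$ with $\operatorname{ess\,inf}\rho>0$ and $\rho-c\in L^1$ for some constant $c$ between the essential bounds of $\rho$. On the range of $\rho-c$ the function $z\mapsto P(c+z)-P(c)$ agrees with a regular nonlinearity. Hence \cite[Thms.~3.4, 3.6, 4.1, 4.5, 4.6]{AMS} provide the following facts.

\begin{enumerate}[(ND1)]
\item For $\bar\rho\in\cL$ and $\tau>0$ there is a unique $\rho=\sfJ_\tau\bar\rho\in\cL$ with $P(\rho)-P(c)\in\D$ and $\rho-\tau\Delta P(\rho)=\bar\rho$. In the $L^1$ distance, $\sfJ_\tau\bar\rho\to\bar\rho$ as $\tau\downarrow0$ and $\sfJ_{t/n}^n\bar\rho\to\sfS_t\bar\rho$ as $n\to\infty$. Here $\sfS$ is a continuous semigroup solving \eqref{eq:pde} in $L^2_{loc}([0,\infty);\V')$. Both $\sfJ_\tau$ and $\sfS_t$ preserve constant upper and lower bounds, contract the $L^1$ distance, and do not increase the $L^1$ and $L^2$ norms of $\rho-c$.
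\item If $\rho-c\in\V$, then $\rho_t:=\sfS_t\rho$ satisfies $\rho_t-c\in C([0,\infty);\V)\cap C^1([0,\infty);\V')$, and $\cE(P(\rho_t))$ is nonincreasing.
\item For $f\in\V_\infty$ the problem $\partial_r\varphi+P'(\rho_r)\Delta\varphi=0$, $\varphi_t=f$, has a unique solution in $L^2(0,t;\D)\cap W^{1,2}(0,t;L^2)$, and $\sfB_tf:=\varphi_0\in\V_\infty$. Let $w\in L^1\cap L^\infty$ satisfy $|\int w\psi|\le C\cE(\psi)^{1/2}$ on $\V$. Then $s^{-1}(\sfS_t(\rho+sw)-\rho_t)$ converges in $\V'$ as $s\downarrow0$. The limit $w_t$ is continuous in $\V'$, belongs to $L^2$ for a.e.\ $t$, and satisfies $\langle w_t,f\rangle=\int w\,\sfB_tf$.
\end{enumerate}

To compare data with different constants $c$, fix $\omega:=(1-\Delta)^{-1}\psi_0$ with $0<\psi_0\in L^1\cap L^\infty$. Then $\omega\in L^1\cap L^\infty$, $\omega>0$ a.e., $\Delta\omega\le\omega$ and $\int\Delta\omega=0$.

\begin{lemma}[Comparison]\label{le:comp}
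Let $\rho,\sigma\in\cL$ be bounded above by $M$, and let one of them be bounded below by $\eps>0$. Let $L<\infty$ bound the difference quotients of $P$ between points of $[\eps,M]$ and points of $[0,M]$.
\begin{enumerate}[\rm(a)]
\item If $P(\rho),P(\sigma)\in\R+\D$, then
\[
(1-\tau L)\int\omega(\rho-\sigma)_+\le\int\omega\big(\rho-\tau\Delta P(\rho)-\sigma+\tau\Delta P(\sigma)\big)_+ .
\]
\item $\int\omega(\sfS_t\rho-\sfS_t\sigma)_+\le e^{Lt}\int\omega(\rho-\sigma)_+$.
\item If $P(\rho)\in\R+\D$ and $\Delta P(\rho)\in L^\infty$, then $|\sfS_t\rho-\rho|\le Ct$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u:=P(\rho)-P(\sigma)$. Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'\le1$. Then
\[
\int\omega\beta'(u)\Delta u\le-\cE(\omega,\beta(u))=\int\beta(u)\Delta\omega\le\int\omega u_+\le L\int\omega(\rho-\sigma)_+ .
\]
Letting $\beta'\uparrow1_{(0,\infty)}$ gives (a). Iterating (a) along the resolvents gives (b).

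For (c), put $\rho_j^\pm:=P^{-1}(P(\rho)\pm C_0j\tau)$, which belongs to $\cL$ as long as $j\tau$ is small. Since $\Delta P(\rho_j^\pm)=\Delta P(\rho)$ is bounded, for large $C_0$ we have
\[
\rho_j^+-\tau\Delta P(\rho_j^+)\ge\rho_{j-1}^+,\qquad \rho_j^--\tau\Delta P(\rho_j^-)\le\rho_{j-1}^- .
\]
For small $\tau$, (a) and induction give $\rho_j^-\le\sfJ_\tau^j\rho\le\rho_j^+$, and we pass to the limit.
\end{proof}

\subsection{Integrable densities}

Let $\cI$ be the class of nonnegative functions in $L^1\cap L^\infty$. For $\rho\in\cI$ we define
\[
\sfS_t\rho:=\lim_{\eps\downarrow0}\sfS_t(\rho+\eps).
\]
The limit is monotone by Lemma~\ref{le:comp}(b). If $P$ is regular we recover the semigroup of \cite{AMS}, because then the proof of the lemma needs no lower bound.

\begin{proposition}[The semigroup in $\cI$]\label{prop:flow}
$\sfS$ is a semigroup of $L^1$ contractions in $\cI$ which does not increase the $L^1$, $L^2$ and $L^\infty$ norms, and $\sfS_t\rho\to\rho$ in $L^2$ as $t\downarrow0$. If $\chi\in\D$ and $\chi,\Delta\chi\in L^1$, then
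\begin{equation}\label{eq:weak}
\int\chi\,(\sfS_t\rho-\rho)=\int_0^t\!\!\int P(\sfS_r\rho)\,\Delta\chi\;\d r .
\end{equation}
Moreover
\begin{equation}\label{eq:exh}
\sfS_t(\sigma1_{B_n(x_0)})\to\sfS_t\sigma\quad\text{in }L^1(\omega\mm)\qquad\text{for every }\sigma\in\cL .
\end{equation}
\end{proposition}

\begin{proof}
The contraction and the norm bounds follow from (ND1) and Fatou's lemma, and \eqref{eq:weak} follows by dominated convergence. By \eqref{eq:weak}, $\sfS_t\rho\to\rho$ weakly in $L^2$. The convergence is strong because the norm does not increase.

The constant $L$ in Lemma~\ref{le:comp}(b) depends on a lower bound for only one datum. So that estimate persists when one datum is in $\cL$ and the other is in $\cI$. This gives \eqref{eq:exh}, and also $\sfS_t\sfS_s\rho\le\sfS_{t+s}(\rho+\eps)$. Finally, for fixed $\eta>0$,
\[
\int\omega\big(\sfS_{t+s}(\rho+\eps)-\sfS_t(\sfS_s\rho+\eta)\big)_+\le C_\eta\int\omega\big(\sfS_s(\rho+\eps)-\sfS_s\rho-\eta\big)_+\to0\quad\text{as }\eps\downarrow0 .
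\]
Letting $\eta\downarrow0$ completes the proof of the semigroup law.
\end{proof}

Singular diffusions may lose mass at infinity. The next lemma will exclude this for contractive flows.

\begin{lemma}[Conservation of mass]\label{le:mass}
Suppose that $\int\sfS_t\rho=\int\sfS_t\sigma$ for all $t$, whenever $\rho,\sigma\in\cI$ have bounded supports and equal mass. Then $\sfS$ preserves mass in $\cI$.
\end{lemma}

\begin{proof}
By $L^1$ continuity, for all $\rho\in\cI$ the loss $\ell_t(v):=v-\int\sfS_t\rho\ge0$ depends only on $v=\int\rho$. The $L^1$ contraction, applied to ordered data, shows that it is nondecreasing in $v$. Hence
\[
\ell_{s+t}(v)=\ell_s(v)+\ell_t(v-\ell_s(v))\le\ell_s(v)+\ell_t(v),
\]
and it suffices to prove $\ell_t(v)=o(t)$.

Choose $\rho$ of mass $v$ with $P(\rho)\in\Lbs$. Since $\|(\rho+\eps)-(\rho\vee\eps)\|_{L^1}\to0$, we may compute $\sfS_t\rho$ from the data $\rho\vee\eps$. Then (ND2) gives
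\[
\Big|\int\chi\,(\rho-\sfS_t\rho)\Big|\le t\,\cE(\chi)^{1/2}\cE(P(\rho))^{1/2}\qquad\text{for }\chi\in\V\cap L^1 .
\]
This bound and \eqref{eq:weak}, applied to $\frH^\eta\chi$, imply $t^{-1}\int\chi(\rho-\sfS_t\rho)\to\cE(\chi,P(\rho))$. Take $\chi\in\Lbs$ with $0\le\chi\le1$ and $\chi=1$ near the support of $\rho$. Then the limit is $0$, while $\ell_t(v)\le\int\chi(\rho-\sfS_t\rho)$.
\end{proof}

\part{Transport estimates in metric measure spaces}

\section{Kantorovich duality and curves with bounded densities}\label{sec:curves}

We write $\|\nabla\varphi\|_{q,\rho}:=(\int\rho|\nabla\varphi|^q)^{1/q}\in[0,\infty]$. In an $\RCD(K_0,\infty)$ space the minimal weak gradient does not depend on the exponent \cite{GH}. So the following properties of Sobolev functions \cite{AGS13,GH} hold for every $q$ in such a space, and for $q=2$ in any space.

\begin{enumerate}[(W1)]
\item If $f\in\V_\infty$ and $f,|\nabla f|\in L^q$, there are uniformly bounded $f_n\in\Lbs$ with $f_n\to f$ a.e.\ and $\lip f_n\le G_n$, where $G_n\to|\nabla f|$ in $L^q$.
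\item If $f_n,f\in\V_\infty$, $f_n\to f$ a.e.\ and $|\nabla f_n|\rightharpoonup G$ in $L^q$, then $|\nabla f|\le G$.
\end{enumerate}

For $\varphi\in\Lbs$ let $\sfQ_s\varphi(x):=\inf_z\{\varphi(z)+\sfd^p(x,z)/(ps^{p-1})\}$. For $s\in[0,1]$ this function is Lipschitz in $(s,x)$ and vanishes outside a fixed bounded set. At every $x$ it satisfies (see \cite[\S3]{AGS13})
\begin{equation}\label{eq:HL}
\partial_s\sfQ_s\varphi+\frac1q(\lip\sfQ_s\varphi)^q\le0\ \text{ for a.e. }s,\qquad
\liminf_{s\downarrow0}\frac{\sfQ_s\varphi-\varphi}{s}\ge-\frac1q(\lip\varphi)^q .
\end{equation}
For bounded nonnegative $\rho,\sigma$, integrable or not, set
\[
\cD(\rho,\sigma):=\sup_{\varphi\in\Lbs}\int\sigma\,\sfQ_1\varphi-\int\rho\,\varphi .
\]
This functional is lower semicontinuous under bounded a.e.\ convergence. On $\cI\times\cI$ it equals $W_p^p/p$, where $W_p:=\infty$ for different masses. Indeed, by a cut-off the supremum is unchanged if all bounded Lipschitz functions are allowed, and Kantorovich duality applies.

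Let $A>0$. A uniformly bounded curve $(\rho_s)_{s\in[0,1]}$ of nonnegative functions is called \emph{$A$-admissible} if $s\mapsto\rho_s-\rho_0$ is Lipschitz in $L^2$ and, for a.e.\ $s$,
\begin{equation}\label{eq:adm}
\int\dot\rho_s\,\varphi\le A\,\|\nabla\varphi\|_{q,\rho_s}\qquad\text{for every }\varphi\in\V_\infty .
\end{equation}

\begin{lemma}[Kuwada's estimate]\label{le:kuw}
If $(\rho_s)$ is $A$-admissible, then $\cD(\rho_0,\rho_1)\le A^p/p$.
\end{lemma}

\begin{proof}
Put $z_s:=\|\nabla\sfQ_s\varphi\|_{q,\rho_s}$. By \eqref{eq:HL} and \eqref{eq:adm}, the Lipschitz function $s\mapsto\int\rho_s\sfQ_s\varphi$ has derivative at most $Az_s-z_s^q/q\le A^p/p$.
\end{proof}

For $M\in(0,\infty]$ let $W_{p,M}(\rho,\sigma)$ be the infimum of the $W_p$-Lipschitz constants of the curves $(\rho_s)_{s\in[0,1]}\subset\cI$ which join $\rho$ to $\sigma$ and satisfy $\sup_s\|\rho_s\|_\infty<M$. Clearly $W_p\le W_{p,M}$.

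\begin{lemma}[Approximation by admissible curves]\label{le:curves}
Let $X$ be an $\RCD(K_0,\infty)$ space and let $\rho,\sigma\in\cI$.
\begin{enumerate}[\rm(a)]
\item If $A>W_{p,M}(\rho,\sigma)$ and $\eps>0$ is small, then $\rho+\eps$ and $\sigma+\eps$ are joined by an $A$-admissible curve in $\eps+\cI$ with $\sup_s\|\rho_s\|_\infty<M$.
\item If $\rho,\sigma$ have bounded supports and equal mass, then $W_{p,\infty}(\rho,\sigma)=W_p(\rho,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a competitor with Lipschitz constant $A'<A$. By \cite{Lis} it is represented by a plan on curves with $\int|\dot\gamma_r|^p\,\d\boldsymbol\pi\le (A')^p$ for a.e.\ $r$. Up to normalization this is a test plan. Hence, if $\varphi\in\V_\infty$ and $|\nabla\varphi|\in L^q$,
\[
\int\varphi\,(\rho_{s'}-\rho_s)\le A'\int_s^{s'}\|\nabla\varphi\|_{q,\rho_r}\,\d r\qquad\text{for }s<s' .
\]
Extend the curve by constants and convolve in $s$ with a kernel supported in $(-\eta,\eta)$. The new curve is smooth in $L^2$, joins $\rho$ to $\sigma$ in the interval $[-\eta,1+\eta]$, and satisfies the same inequality by Jensen's inequality. Rescale it to $[0,1]$, with $(1+2\eta)A'\le A$, and add $\eps$. After this addition \eqref{eq:adm} is trivial when $|\nabla\varphi|\notin L^q$.

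(b) By \cite{Raj}, two bounded densities with bounded supports and equal mass are joined by a plan on geodesics whose marginals have uniformly bounded densities. Split the union of the supports, of diameter $D$, into Borel sets $E_0,\dots,E_n$ with $\int_{E_0}(\rho+\sigma)\le\eta$ and $\operatorname{diam}E_i\le\eta$ for $i\ge1$. Let $\pi$ be $W_p$-optimal. Join the marginals of each restriction $\pi|_{E_i\times E_j}$ as above, and add these finitely many plans. The resulting curve has bounded densities, and the $p$-th power of its Lipschitz constant is at most $\int(\sfd+2\eta)^p\,\d\pi+\eta D^p$.
\end{proof}

\part{Bakry-\'Emery conditions and contraction}

\section{The Bakry-\'Emery condition and its nonlinear forms}\label{sec:BE}

Let $\T:=\{f\in\D\cap L^\infty:\Delta f\in\V_\infty\}$, a dense subspace of $\V$. For real numbers $k$ and $1/N$, the condition $\BE(k,N)$ means that
\begin{equation}\label{eq:BE}
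\int\Big(\frac12\Gamma(f)\Delta\phi-\phi\,\Gamma(f,\Delta f)\Big)\ge\int\phi\Big(k\,\Gamma(f)+\frac1N(\Delta f)^2\Big)
\end{equation}
for all $f\in\T$ and all nonnegative $\phi\in\D\cap L^\infty$ with $\Delta\phi\in L^\infty$. For $N\in[1,\infty]$ this is the usual notion \cite[Cor.~10.4]{AMS}.

\subsection{Second order calculus}

In the rest of this section $X$ is an $\RCD(K_0,\infty)$ space. We recall the following facts from \cite[\S3]{Sav} and \cite[Thm.~10.6]{AMS}. If $f\in\T$, then $\Gamma(f)\in\V_\infty$. There are $\gamma_2(f)\in L^1$ and a finite singular measure $\Gamma_2^\perp(f)\ge0$, not charging polar sets, such that
\begin{equation}\label{eq:meas}
-\frac12\cE(\phi,\Gamma(f))-\int\phi\,\Gamma(f,\Delta f)=\int\phi\,\gamma_2(f)+\int\tilde\phi\,\d\Gamma_2^\perp(f)
\end{equation}
for $\phi\in\V_\infty$, where $\tilde\phi$ is the quasi continuous representative. Moreover
\begin{equation}\label{eq:sav}
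\gamma_2(f)\ge K_0\Gamma(f),\qquad\Gamma(\Gamma(f))\le4\big(\gamma_2(f)-K_0\Gamma(f)\big)\Gamma(f).
\end{equation}
If $f_1,f_2\in\T$ and $\Phi$ is smooth with $\Phi(0)=0$, then $F:=\Phi(f_1,f_2)\in\T$ and
\begin{equation}\label{eq:chain}
\gamma_2(F)=\sum\Phi_i\Phi_j\gamma_2(f_i,f_j)+2\sum\Phi_i\Phi_{jk}\mathrm H[f_i](f_j,f_k)+\sum\Phi_{ik}\Phi_{jl}\Gamma(f_i,f_j)\Gamma(f_k,f_l),
\end{equation}
where $2\mathrm H[f](g,u):=\Gamma(g,\Gamma(f,u))+\Gamma(u,\Gamma(f,g))-\Gamma(f,\Gamma(g,u))$.

By \eqref{eq:sav} the function $\xi:=|\nabla f|$ belongs to $\V_\infty$. Thus $|\nabla\Gamma(f)|\in L^1$, and Lipschitz cut-offs extend \eqref{eq:meas} to $\phi\in\R+\V_\infty$. On $\{\xi>0\}$ we set
\[
a:=\Gamma(f,\xi)/\xi,\qquad y^2:=\Gamma(\xi)-a^2\ge0,
\]
and we set $a=y=0$ elsewhere. Then $\cG_{q,m}(f)$, $b$ and $T$ are defined a.e.\ by \eqref{eq:G} and \eqref{eq:bT}.

\begin{lemma}[The critical set]\label{le:crit}
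If $f\in\T$, then $\Delta f=0$ a.e.\ on $\{\xi=0\}$. The condition $\BE(k,N)$ holds if and only if, for every $f\in\T$, one has $\gamma_2(f)\ge k\xi^2+\frac1N(\Delta f)^2$ a.e.\ on $\{\xi>0\}$.
\end{lemma}

\begin{proof}
For $u\in\V_\infty$ an integration by parts gives
\[
\Big|\int u\,(1-n\xi)_+\Delta f\Big|\le\int_{\{0<\xi<1/n\}}\big(\xi|\nabla u|+|u|\,|\nabla\xi|\big)\to0 .
\]
This proves the first claim. Together with \eqref{eq:sav}, it shows that the pointwise inequality is automatic on $\{\xi=0\}$. Sufficiency then follows from \eqref{eq:meas}. Conversely, test \eqref{eq:BE} with $\frH^\eta\phi$, where $0\le\phi\in\Lbs$, and let $\eta\downarrow0$. By \eqref{eq:meas} we obtain an inequality between finite measures, and we take absolutely continuous parts.
\end{proof}

\begin{lemma}[Integration by parts]\label{le:ibp}
Let $f\in\T$, $\phi,\psi\in\R+\V_\infty$, and let $h$ be smooth and positive on $[0,\infty)$. Evaluate $h$ and $h'$ at $\xi^2$, and put $H:=\frac12\int_0^{\xi^2}h(z)\,\d z$ and $\hat q:=2+2\xi^2h'/h$. Then
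\begin{multline}\label{eq:ibp}
-\cE(\phi,H)-\int h\,\big[\phi\,\Gamma(f,\Delta f)+\Gamma(f,\psi\Delta f)\big]=\int\widetilde{\phi h}\,\d\Gamma_2^\perp(f)\\
+\int h\Big[\phi\big(\gamma_2(f)+(\hat q-2)\Gamma(\xi)\big)+\psi\,\Delta f\big(\Delta f+(\hat q-2)a\big)\Big].
\end{multline}
\end{lemma}

\begin{proof}
We have $-\cE(\phi,H)=-\frac12\cE(\phi h,\Gamma(f))+2\int\phi h'\xi^2\Gamma(\xi)$, and we apply \eqref{eq:meas} to $\phi h$. For $u:=\psi\Delta f\in\V_\infty$ we have $-\int h\Gamma(f,u)=\int u\,(h\Delta f+2h'\xi^2a)$. Add the two identities.
\end{proof}

The lemma will be combined with the Leibniz identity
\begin{equation}\label{eq:leib}
\rho\,\Gamma(f,P'(\rho)\Delta f)=P(\rho)\,\Gamma(f,\Delta f)+\Gamma(f,R(\rho)\Delta f),
\end{equation}
which holds in any space for $f\in\T$ and $\rho\in\cL\cap(\R+\V)$.

\subsection{Self-improvement}

\begin{theorem}[The nonlinear Bochner inequality]\label{thm:self}
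For $m>0$ and $k\in\R$ the following properties are equivalent.
\begin{enumerate}[\rm(i)]
\item For every $f\in\T$, $\cG_{q,m}(f)\ge k\xi^2$ a.e.\ on $\{\xi>0\}$.
\item For every $f\in\T$, $T\ge k\xi^2+\kappa(q,m)b^2$ a.e.\ on $\{\xi>0\}$.
\item $\BE(k,N_p(m))$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:square}, (ii) implies (i). Assume (i), fix $f,g\in\T$, and apply (i) to $F=\Phi(f,g)$ for all polynomials $\Phi$ with rational coefficients and $\Phi(0)=0$. By the chain rules, both sides at a point $x$ are continuous functions of the first and second derivatives of $\Phi$ at $(f(x),g(x))$, as long as $\Gamma(F)(x)>0$. So, outside one null set, the inequality holds for all real values of these derivatives for which $\Gamma(F)(x)>0$.

Fix such a point with $\xi(x)>0$. We regard the gradients of the finitely many functions involved as Euclidean vectors with Gram matrix $\Gamma(\cdot,\cdot)(x)$. Choose $\Phi_1=1$ and $\Phi_2=\Phi_{22}=0$, and set
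\[
e:=\nabla f/\xi,\qquad Y:=\nabla\xi,\qquad Z:=\Phi_{11}\xi^2e+\Phi_{12}\xi\big(\nabla g+\langle\nabla g,e\rangle e\big).
\]
The chain rules for $\Gamma$ and $\Delta$ give
\[
\nabla F=\nabla f,\qquad\nabla|\nabla F|=Y+Z,\qquad\Delta F=\Delta f+\langle Z,e\rangle .
\]
Since $\mathrm H[f](f,u)=\xi\langle Y,\nabla u\rangle$, formula \eqref{eq:chain} becomes
\[
\gamma_2(F)=\gamma_2(f)+4\langle Y,Z\rangle-2a\langle Z,e\rangle+2|Z|^2-\langle Z,e\rangle^2 .
\]
Hence $b=\Delta f-\langle Y,e\rangle$ and $T=\gamma_2(f)-2|Y|^2+\langle Y,e\rangle^2$ take the same values for $F$ as for $f$.

The vector $Z$ is arbitrary in the span of $e$ and $\nabla g$. Take $g=g_n\in\T$ with $\Gamma(g_n-\xi)\to0$ a.e., and $Z=\lambda e-\nabla g_n$ with $\lambda=-(m-1)qb/(2m(q-1))$. Then $|Y+Z-\lambda e|\to0$. So the last two terms of \eqref{eq:square}, computed for $F$, tend to $0$, and (ii) follows.

Finally let $N=N_p(m)$. By Lemma~\ref{le:crit}, (iii) is property (i) for the pair $(2,1-1/N)$. By \eqref{eq:Np} we have $\kappa(2,1-1/N)=\kappa(q,m)$, so (iii) is equivalent to (ii).
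\end{proof}

\section{Resolvents and action estimates}\label{sec:suff}

We fix $P$, $p$, $\Lambda\in\R$ and $M\in(0,\infty]$, and we consider the two conditions
\begin{gather}
\BE\big(\Lambda/Q(r),N_p(m(r))\big)\quad\text{for every }r\in(0,M),\tag{$\mathrm B_M$}\label{B}\\
W_p(\sfS_t\rho,\sfS_t\sigma)\le e^{-\Lambda t}\,W_{p,M}(\rho,\sigma)\quad\text{for every }\rho,\sigma\in\cI,\ t\ge0.\tag{$\mathrm C_M$}\label{C}
\end{gather}
In this section $X$ is an $\RCD(K_0,\infty)$ space satisfying \eqref{B}.

\begin{proposition}[Monotonicity of the Hamiltonian in one step]\label{prop:ham}
Let $\tau>0$ with $1+p\tau\Lambda>0$. Let $\bar\rho\in\cL$ with $\|\bar\rho\|_\infty<M$, and put $\rho:=\sfJ_\tau\bar\rho$. For every $\varphi\in\V_\infty$ there is $f\in\T$ with $f-\tau P'(\rho)\Delta f=\varphi$, and
\[
\|\nabla f\|_{q,\bar\rho}\le(1+p\tau\Lambda)^{-1/p}\,\|\nabla\varphi\|_{q,\rho}.
\]
\end{proposition}

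\begin{proof}
Let $\alpha:=P'(\rho)$, so that $1/\alpha\in\R+\V_\infty$. The resolvent of the Dirichlet form $\cE$ in $L^2(\alpha^{-1}\mm)$ provides a bounded solution $f$. Since $\Delta f=(f-\varphi)/(\tau\alpha)$, we have $f\in\T$. We may assume $|\nabla\varphi|\in L^q$.

Let $h(z):=(z+\eta)^{q/2-1}$ with $\eta\in(0,1)$. Then $\hat q$ lies between $2$ and $q$, so $\theta_{\hat q}\le\theta_q$ and $\kappa(\hat q,\cdot)\le\kappa(q,\cdot)$. We apply Theorem~\ref{thm:self} for rational $r$ and use continuity in $r$. We find that a.e.\ on $\{\xi>0\}$
\[
T\ge\frac{\Lambda\xi^2}{Q(r)}+\kappa(q,m(r))\,b^2\qquad\text{simultaneously for all }r\in(0,M).
\]
By \eqref{eq:square} this gives $P(\rho)\,\cG_{\hat q,m(\rho)}(f)\ge\Lambda\rho\xi^2$ a.e.\ on $\{\xi>0\}$. The same holds a.e.\ on $\{\xi=0\}$ by Lemma~\ref{le:crit} and \eqref{eq:sav}. We now use \eqref{eq:ibp} with $\phi=P(\rho)$ and $\psi=R(\rho)=(m(\rho)-1)P(\rho)$, together with \eqref{eq:leib}:
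\[
-\cE(P(\rho),H)-\int\rho h\,\Gamma(f,\alpha\Delta f)\ge\Lambda\int\rho h\xi^2 .
\]
Substituting $\tau\Delta P(\rho)=\rho-\bar\rho$ and $\tau\alpha\Delta f=f-\varphi$, we get
\begin{equation}\label{eq:eta}
\int\bar\rho H\le\int\rho\,\big[H-(1+\tau\Lambda)h\xi^2+h\xi|\nabla\varphi|\big].
\end{equation}

Let $\eta\downarrow0$ and put $\lambda:=1/p+\tau\Lambda>0$. If $q\ge2$, the integrands are dominated by $C(\xi^2+\xi|\nabla\varphi|)\in L^1$. If $q<2$, then $H\le h\xi^2/q$ and $h\xi\le\xi^{q-1}$. So the bracket in \eqref{eq:eta} is at most $h\xi(|\nabla\varphi|-\lambda\xi)\le\lambda^{1-q}|\nabla\varphi|^q$, and Fatou's lemma applies to both sides. In either case, by Young's inequality,
\[
\frac1q\int\bar\rho\,\xi^q\le\int\rho\,\big(\xi^{q-1}|\nabla\varphi|-\lambda\xi^q\big)\le\frac{(p\lambda)^{1-q}}q\int\rho|\nabla\varphi|^q .\qedhere
\]
\end{proof}

\begin{theorem}[The Bakry-\'Emery conditions imply contraction]\label{thm:suff}
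Condition \eqref{C} holds. If $M=\infty$, then \eqref{eq:contr} holds for all $\rho,\sigma\in\cI$ and $\sfS$ preserves mass.
\end{theorem}

\begin{proof}
Let $(\bar\rho_s)\subset\eps+\cI$ be $A$-admissible with $\sup_s\|\bar\rho_s\|_\infty<M$, and let $\rho_s:=\sfJ_\tau\bar\rho_s$. The resolvent equation gives
\[
\int(\rho_s-\rho_{s'})\big(P(\rho_s)-P(\rho_{s'})\big)\le\int(\bar\rho_s-\bar\rho_{s'})\big(P(\rho_s)-P(\rho_{s'})\big).
\]
So $\rho_s-\eps$ is Lipschitz in $L^2$, and by the equation $P(\rho_s)-P(\eps)$ is Lipschitz in $\D$. For a.e.\ $s$ we may differentiate and obtain $\dot\rho_s-\tau\Delta(P'(\rho_s)\dot\rho_s)=\dot{\bar\rho}_s$. With $\varphi$ and $f$ as in Proposition~\ref{prop:ham},
\[
\int\dot\rho_s\,\varphi=\int\dot{\bar\rho}_s\,f\le A\|\nabla f\|_{q,\bar\rho_s}\le A(1+p\tau\Lambda)^{-1/p}\|\nabla\varphi\|_{q,\rho_s}.
\]
By iteration,
\begin{equation}\label{eq:iter}
(\sfJ_\tau^n\bar\rho_s)_{s\in[0,1]}\quad\text{is $A(1+p\tau\Lambda)^{-n/p}$-admissible.}
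\end{equation}

Apply this with $\tau=t/n$ to the curve of Lemma~\ref{le:curves}(a). Use Lemma~\ref{le:kuw}, and let $n\to\infty$ and then $\eps\downarrow0$. We obtain $\cD(\sfS_t\rho,\sfS_t\sigma)\le e^{-p\Lambda t}A^p/p$ for every $A>W_{p,M}(\rho,\sigma)$, which is \eqref{C}.

Let $M=\infty$. Lemma~\ref{le:curves}(b) gives \eqref{eq:contr} for bounded supports. In particular the two solutions have equal mass, and Lemma~\ref{le:mass} applies. For general data with $W_p(\rho,\sigma)<\infty$, restrict an optimal plan to $B_n(x_0)\times B_n(x_0)$. Its marginals converge to $\rho$ and $\sigma$ in $L^1$, and we conclude by $L^1$ contraction and lower semicontinuity.
\end{proof}

Let $U(r):=r\int_1^rP(z)z^{-2}\,\d z$ be the entropy density of $P$. It is continuous on $[0,\infty)$ with $U(0)=0$, and $rU''=P'$. When $\mm(X)<\infty$ we set $\cU(\rho):=\int U(\rho)$.

\begin{theorem}[Evolution variational inequality]\label{thm:evi}
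Let $p=2$, $M=\infty$ and $\mm(X)<\infty$. Then for $\rho,\sigma\in\cI$ and $t>0$
\begin{equation}\label{eq:evi}
\frac12W_2^2(\sfS_t\rho,\sigma)+t\big(\cU(\sfS_t\rho)-\cU(\sigma)\big)\le\frac{I_t}2\,W_2^2(\rho,\sigma),\qquad I_t:=\int_0^1e^{-2\Lambda st}\,\d s .
\end{equation}
\end{theorem}

When $W_2(\rho,\sigma)<\infty$, the semigroup law turns \eqref{eq:evi} into the usual differential form
\[
\frac12\frac{\d^+}{\d t}W_2^2(\sfS_t\rho,\sigma)+\frac\Lambda2W_2^2(\sfS_t\rho,\sigma)\le\cU(\sigma)-\cU(\sfS_t\rho).
\]

\begin{proof}
We use the device of \cite{DS,AGS15}. Let $(\rho_s)\subset\eps+\cI$ be $A$-admissible, and assume first that it is bounded in $\V$. Integrating \eqref{eq:iter} and passing to the limit, we have for $\psi\in\V_\infty$ and $s<s'$
\[
\int\psi\,(\sfS_r\rho_{s'}-\sfS_r\rho_s)\le Ae^{-\Lambda r}\int_s^{s'}\|\nabla\psi\|_{2,\sfS_r\rho_\vartheta}\,\d\vartheta .
\]
The map $(r,s)\mapsto\sfS_r\rho_s$ is continuous in $L^1$. With (ND2), we see that $\mu_s:=\sfS_{st}\rho_s$ is bounded in $\V$ and Lipschitz in $\V'$, and that for a.e.\ $s$ and every $\psi\in\V_\infty$
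\[
\langle\dot\mu_s,\psi\rangle\le Ae^{-\Lambda st}\|\nabla\psi\|_{2,\mu_s}-t\int\mu_s\,\Gamma(U'(\mu_s),\psi).
\]
By convexity, $\cU(\mu_s)$ is Lipschitz with derivative $\langle\dot\mu_s,U'(\mu_s)\rangle$. For $\varphi\in\Lbs$ choose $\psi=\sfQ_s\varphi+tU'(\mu_s)$. By \eqref{eq:HL},
\begin{align*}
\frac{\d}{\d s}\Big(\int\mu_s\sfQ_s\varphi+t\,\cU(\mu_s)\Big)&\le\langle\dot\mu_s,\psi\rangle-\frac12\big\|\nabla(\psi-tU'(\mu_s))\big\|^2_{2,\mu_s}\\
&\le Ae^{-\Lambda st}\|\nabla\psi\|_{2,\mu_s}-\frac12\|\nabla\psi\|_{2,\mu_s}^2\le\frac{A^2}2e^{-2\Lambda st}.
\end{align*}
Hence $\cD(\rho_0,\sfS_t\rho_1)+t(\cU(\sfS_t\rho_1)-\cU(\rho_0))\le I_tA^2/2$.

The bound in $\V$ is removed by applying this to $(\sfJ_\tau\rho_s)$ and letting $\tau\downarrow0$. Since $\cU$ is continuous under bounded a.e.\ convergence, we conclude by the same approximations as in Theorem~\ref{thm:suff}.
\end{proof}

\section{Contraction implies the Bakry-\'Emery conditions}\label{sec:nec}

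In this section we assume \eqref{C}. We also assume that \emph{either} $p=2$, \emph{or} $X$ is an $\RCD(K_0,\infty)$ space. In both cases (W1) and (W2) are available.

\subsection{Linearization}

\begin{lemma}[Dual estimate]\label{le:dual}
Let $\rho\in\cL$ with $\|\rho\|_\infty<M$, and let $f\in\V_\infty$ with $f,|\nabla f|\in L^q$. Then
\begin{equation}\label{eq:dual}
\|\nabla\sfB_tf\|_{q,\rho}\le e^{-\Lambda t}\|\nabla f\|_{q,\rho_t}\qquad\text{for every }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix an open ball $\Omega$ and put $\mathsf n(\varphi):=\|\nabla\varphi\|_{q,\rho1_\Omega}$. Let $\mathcal W$ be the set of $w\in L^\infty$ which vanish outside $\Omega$ and satisfy $\int w\varphi\le\mathsf n(\varphi)$ for all $\varphi\in\V_\infty$. We claim that
\begin{equation}\label{eq:HB}
\mathsf n(g)=\sup_{w\in\mathcal W}\int wg\qquad\text{for every }g\in\V_\infty .
\end{equation}
By the Hahn-Banach theorem in $L^1(\Omega)$, it suffices to show that $\mathsf n(g)\le1$ whenever $\varphi_j\to g$ in $L^1(\Omega)$ and $\mathsf n(\varphi_j)\le1$. We may assume that the $\varphi_j$ are uniformly bounded and converge a.e.\ in $\Omega$. Apply (W2) to a subsequence of $\chi\varphi_j$, where $\chi$ is a Lipschitz cut-off supported in $\Omega$. This gives $\int_{\{\chi=1\}}\rho|\nabla g|^q\le1$, and we let $\{\chi=1\}$ exhaust $\Omega$.

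Fix $w\in\mathcal W$. Then $\int w=0$. Also $|\int w\varphi|\le C\cE(\varphi)^{1/2}$. For $q\le2$ this follows from H\"older's inequality, and for $q>2$ from the test plan of \cite{Raj} joining $w_+$ to $w_-$. So (ND3) applies to $w$.

Let $B\supset\Omega$ be a ball and let $s>0$ be small. The segment from $\rho1_B$ to $(\rho+sw)1_B$ stays below $M$ and is $A_s$-admissible with $A_s:=s(1-Cs)^{-1/q}$. By Lemma~\ref{le:kuw} on subintervals, it is $A_s$-Lipschitz for $W_p$. We apply \eqref{C} and let $B\uparrow X$, using \eqref{eq:exh}:
\[
\cD\big(\rho_t,\sfS_t(\rho+sw)\big)\le e^{-p\Lambda t}A_s^p/p .
\]
Test this with $s^{p-1}\varphi$, where $\varphi\in\Lbs$, and note that $\sfQ_1(s^{p-1}\varphi)=s^{p-1}\sfQ_s\varphi$. Divide by $s^p$ and let $s\downarrow0$. By \eqref{eq:HL} and (ND3),
\[
\langle w_t,\varphi\rangle-\frac1q\int\rho_t(\lip\varphi)^q\le\frac{e^{-p\Lambda t}}p .
\]
Optimizing over multiples of $\varphi$ yields $\langle w_t,\varphi\rangle\le e^{-\Lambda t}(\int\rho_t(\lip\varphi)^q)^{1/q}$.

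For a.e.\ $t$ we have $w_t\in L^2$, and then $w_t\in L^1$ by the $L^1$ contraction. For these $t$, (W1) gives $\langle w_t,f\rangle\le e^{-\Lambda t}\|\nabla f\|_{q,\rho_t}$. Both sides are continuous, so this holds for all $t$. Since $\langle w_t,f\rangle=\int w\,\sfB_tf$, we conclude by \eqref{eq:HB}, letting $\Omega\uparrow X$.
\end{proof}

\begin{lemma}[Derivative at the initial time]\label{le:der}
Let $\rho\in\cL$ with $\rho-c\in\V$ and $\|\rho\|_\infty<M$. Let $f\in\T$ and $\xi=|\nabla f|$; if $p\neq2$, assume $\mm(\{f\ne0\})<\infty$. Then
\begin{equation}\label{eq:der}
\int\xi^{q-2}\big[P(\rho)\Gamma(f,\Delta f)+\Gamma(f,R(\rho)\Delta f)\big]+\Lambda\int\rho\,\xi^q\le\liminf_{t\downarrow0}\frac1q\int\frac{\rho_t-\rho}t\,\xi^q ,
\end{equation}
where the first integrand is $0$ on $\{\xi=0\}$.
\end{lemma}

\begin{proof}
Let $\alpha_r:=P'(\rho_r)$ and $g_r:=\alpha_r\Delta f$. By (ND2), $g_r$ is continuous in $L^2$ and bounded in $\V$. With $\varphi$ as in (ND3), the function $\zeta:=\varphi-f$ solves $\partial_r\zeta+\alpha_r\Delta\zeta=-g_r$ with $\zeta_t=0$. Multiplying by $\Delta\zeta$ we get
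\[
\frac12\cE(\zeta_s)+\int_s^t\!\!\int\alpha_r(\Delta\zeta_r)^2\;\d r=\int_s^t\cE(g_r,\zeta_r)\,\d r .
\]
Hence $\sup_s\cE(\zeta_s)$ and $\int_0^t\|\Delta\zeta_r\|_{L^2}^2\,\d r$ are $O(t^2)$. The equation then gives $\zeta_0=\int_0^tg_r\,\d r+O(t^{3/2})$ in $L^2$. So $\zeta_0/t\rightharpoonup P'(\rho)\Delta f$ weakly in $\V$.

By convexity $|\nabla\sfB_tf|^q\ge\xi^q+q\xi^{q-2}\Gamma(f,\zeta_0)$, and $\xi^{q-1}\in L^2$. Insert this in the $q$-th power of \eqref{eq:dual}, subtract $\int\rho\xi^q$, divide by $qt$, and use \eqref{eq:leib} in the limit.
\end{proof}

\subsection{Localization at one value of the density}

\begin{theorem}[Contraction implies the Bakry-\'Emery conditions]\label{thm:nec}
Condition \eqref{B} holds.
\end{theorem}

\begin{proof}
Fix $0<\eps<r<M$. Since $P$ is bounded near $0$, there is a sequence $\eps\downarrow0$ along which $\eps P'(\eps)\to0$, and thus $R(\eps)\to0$. All limits in $\eps$ are taken along it. To $u\in\V\cap L^1$ with $0\le u\le1$ we associate the density $\rho^u\in\cL$, with values in $[\eps,r]$, defined by
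\[
P(\rho^u)=P(\eps)+\big(P(r)-P(\eps)\big)u .
\]

\emph{The case $p=2$.} Fix $f\in\T$ and put
\[
F_z:=-P(z)\Gamma(f,\Delta f)+R(z)(\Delta f)^2-\Lambda z\Gamma(f).
\]
Let $\mm(E)<\infty$, $u:=\frH^\eta1_E$ and $\rho=\rho^u$. By Lemma~\ref{le:comp}(c) and (ND2), $(\rho_t-\rho)/t\to\Delta P(\rho)$ weakly$^*$ in $L^\infty$. So \eqref{eq:der} becomes, after an integration by parts,
\begin{equation}\label{eq:level}
\frac{P(r)-P(\eps)}2\int\Gamma(f)\,\Delta\frH^\eta1_E+\int F_{\rho^u(x)}(x)\,\d\mm(x)\ge0 .
\end{equation}
As $\eta\downarrow0$ the last integral tends to $\int_EF_r+\int_{X\setminus E}F_\eps$, and it is bounded uniformly in $E$ and $\eta$.

Let $\phi\in\D$ with $0\le\phi\le1$ and $\Delta\phi\in L^\infty$. Choose $E=\{\phi>s\}$ and integrate \eqref{eq:level} over $s\in(0,1)$ \emph{before} letting $\eta\downarrow0$. The first integral equals $\int_E\Delta\frH^\eta\Gamma(f)$, so it averages to $\int\Gamma(f)\,\frH^\eta\Delta\phi$. In the limit we find
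\[
\frac{P(r)-P(\eps)}2\int\Gamma(f)\Delta\phi+\int\phi F_r+\int(1-\phi)F_\eps\ge0 .
\]
Now $F_\eps\to0$ in $L^1$. Dividing by $P(r)$ we obtain \eqref{eq:BE} with $k=\Lambda/Q(r)$ and $1/N=1-m(r)=1/N_2(m(r))$.

\smallskip
\emph{The case of an $\RCD(K_0,\infty)$ space.} Let $f\in\T$ with $\mm(\{f\neq0\})<\infty$. Since $\xi^q\in\V$, (ND2) shows that the right hand side of \eqref{eq:der} equals $-\frac1q\cE(P(\rho),\xi^q)$.

Fix $\eta>0$ and a compact set $E\subset\{\xi^2\ge2\eta\}$ which is negligible for $\Gamma_2^\perp(f)$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ below $\eta$ and to $1$ above $2\eta$. Take
\[
\rho=\rho^u,\qquad u:=\chi_n\,\beta(\xi^2),\qquad\chi_n:=(1-n\,\sfd(\cdot,E))_+ .
\]
The functions $\phi:=P(\rho)-P(\eps)$ and $\psi:=R(\rho)-R(\eps)$ belong to $\V_\infty$ and vanish on $\{\xi^2\le\eta\}$. Choose $h$ as in Lemma~\ref{le:ibp} with $h(z)=z^{q/2-1}$ for $z\ge\eta$. By locality, \eqref{eq:der} says that the left hand side of \eqref{eq:ibp} is at least
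\[
\Lambda\int\rho\,\xi^q+\eps P'(\eps)\int\xi^{q-2}\Gamma(f,\Delta f).
\]
As $n\to\infty$ we have $\rho\to\eps+(r-\eps)1_E$ a.e. The singular term in \eqref{eq:ibp} is at most $C\int\chi_n\,\d\Gamma_2^\perp(f)$, which tends to $0$. The other terms on the right of \eqref{eq:ibp} pass to the limit by dominated convergence. Letting then $\eps\downarrow0$, we get
\[
\int_E\xi^{q-2}\big(P(r)\,\cG_{q,m(r)}(f)-\Lambda r\xi^2\big)\ge0 .
\]
By inner regularity, $\cG_{q,m(r)}(f)\ge\Lambda\xi^2/Q(r)$ a.e.\ on $\{\xi>0\}$.

For a general $f\in\T$, apply this to $\Phi(f)$, where $\Phi$ is smooth, vanishes near $0$, and is the identity outside $(-\delta,\delta)$. By the chain rules the inequality holds for $f$ a.e.\ on $\{\xi>0,\ |f|>\delta\}$. Since $\delta>0$ is arbitrary and $\xi=0$ a.e.\ on $\{f=0\}$, it holds a.e.\ on $\{\xi>0\}$. Theorem~\ref{thm:self} concludes the proof.
\end{proof}

\section{The equivalence between contraction and curvature-dimension bounds}\label{sec:equiv}

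\subsection{A single nonlinear diffusion}

We say that $X$ has the Sobolev-to-Lipschitz property if every $f\in\V_\infty$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative.

\begin{theorem}[Main equivalence]\label{thm:main}
Let $P$ be a pressure, $p\in(1,\infty)$ and $\Lambda\in\R$. If $X$ is an $\RCD(K_0,\infty)$ space for some $K_0\in\R$, the following properties are equivalent.
\begin{enumerate}[\rm(i)]
\item $\BE(\Lambda/Q(r),N_p(m(r)))$ holds for every $r>0$.
\item $W_p(\sfS_t\rho,\sfS_t\sigma)\le e^{-\Lambda t}W_p(\rho,\sigma)$ for all $\rho,\sigma\in\cI$ and $t\ge0$.
\item \emph{(When $p=2$ and $\mm(X)<\infty$.)} $\sfS$ satisfies the evolution variational inequality \eqref{eq:evi}.
\end{enumerate}
They imply that $\sfS$ preserves mass. Moreover \eqref{B} and \eqref{C} are equivalent for every $M\in(0,\infty]$.

For $p=2$ the implications {\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)} and \eqref{C}$\Rightarrow$\eqref{B} need no curvature assumption. If also $X$ has the Sobolev-to-Lipschitz property and $m(r)\le1$ for some $r$, then the equivalence of {\rm(i)--(iii)} needs none either.
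\end{theorem}

\begin{proof}
Since $W_p\le W_{p,\infty}$, property (ii) implies \eqref{C} with $M=\infty$. So Theorems~\ref{thm:suff}, \ref{thm:evi} and \ref{thm:nec} give all the implications except (iii)$\Rightarrow$(ii).

Assume (iii) and $W_2(\rho,\sigma)<\infty$. Let $\tau=t/n$ and $D_j:=\frac12W_2^2(\sfS_{j\tau}\rho,\sfS_{j\tau}\sigma)$. Two applications of \eqref{eq:evi} give
\[
D_{j+1}\le I_\tau^2D_j+\tau\big(\cU(\sfS_{j\tau}\rho)-\cU(\sfS_{(j+1)\tau}\rho)\big)+C\tau^2,
\]
because $\cU$ is bounded along both trajectories. By \eqref{eq:evi} it is also nonincreasing along them, so the errors add up to $O(\tau)$. Since $I_\tau^{2n}\to e^{-2\Lambda t}$, (ii) follows.

For the last assertion, if $m(r)\le1$ then (i) contains $\BE(k,\infty)$ with $k=\Lambda/Q(r)$. Together with the Sobolev-to-Lipschitz property this yields $\RCD(k,\infty)$ \cite[Cor.~4.18]{AGS15}.
\end{proof}

\subsection{Characterizations of $\RCD^*(K,N)$}

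For $N\in(1,\infty)$ the solutions of \eqref{eq:McCann} form an interval with endpoints $0<m_-<1<m_+$. If $p=2$, then $m_-=1-1/N$ and $m_+=\infty$. If $p\ne2$, then $m_+<\infty$ and $N_p(m_\pm)=N$.

\begin{theorem}[One flow characterizes $\RCD^*(K,N)$]\label{thm:RCD}
Let $X$ have the Sobolev-to-Lipschitz property, and let $K\in\R$ and $N\in(1,\infty)$.
\begin{enumerate}[\rm(a)]
\item If $X$ is $\RCD^*(K,N)$, then \eqref{eq:contr} holds for every $p\in(1,\infty)$ and every pressure with $m_-\le m(r)\le m_+$ and $KQ(r)\ge\Lambda$ for all $r>0$.
\item Let $K\ge0$ and $P(r)=r^{1-1/N}$. Then $X$ is $\RCD^*(K,N)$ if and only if
\[
W_2(\sfS_t\rho,\sfS_t\sigma)\le\exp\Big(-Kt\,\max\{\|\rho\|_\infty,\|\sigma\|_\infty\}^{-1/N}\Big)W_2(\rho,\sigma)
\]
for all bounded probability densities $\rho,\sigma$ and all $t\ge0$.
\item There is a smooth regular pressure, depending only on $N$, such that $X$ is $\RCD^*(K,N)$ if and only if \eqref{eq:contr} holds with $p=2$ and $\Lambda=\inf_rKQ(r)$.
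\item Let $p\ne2$ and let $X$ be $\RCD(K_0,\infty)$ for some $K_0$. Let $P(r)=r^m$, where either $m=m_-$ and $K\ge0$, or $m=m_+$ and $K\le0$. Then $X$ is $\RCD^*(K,N)$ if and only if \eqref{C} holds with $M=1$ and $\Lambda=K$. For $K=0$ this is equivalent to \eqref{eq:contr} with $\Lambda=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{EKS} and \cite[Thms.~12.8, 12.13]{AMS}, $\RCD^*(K,N)$ is equivalent to $\BE(K,N)$, and it implies $\RCD(K,\infty)$. The condition \eqref{eq:BE} is closed in $(k,1/N)$, and it becomes weaker when $k$ or $1/N$ decreases.

(a) We have $\Lambda/Q(r)\le K$ and $1/N_p(m(r))\le1/N$, so Theorem~\ref{thm:main} applies.

(b) For $P(r)=r^m$ one has $\sfS_t(\lambda\rho)=\lambda\sfS_{\lambda^{m-1}t}\rho$. So the stated estimate extends to densities of any common mass. It then implies \eqref{C} with $M=1$ and $\Lambda=K$. This gives $\BE(Kr^{1/N},N)$ for all $r<1$, and hence $\BE(K,N)$.

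Conversely, $\BE(K,N)$ gives \eqref{C} with $\Lambda=KM^{-1/N}$ for every finite $M$. Since $K\ge0$, data with bounded supports are joined by a $W_2$-geodesic whose densities do not exceed $M_0:=\max\{\|\rho\|_\infty,\|\sigma\|_\infty\}$ \cite{Raj}. So $W_{2,M}(\rho,\sigma)=W_2(\rho,\sigma)$ for $M>M_0$, and we let $M\downarrow M_0$. General data are handled by restricting an optimal plan, as in Theorem~\ref{thm:suff}.

(c) Take a smooth $\psi:\R\to[0,1]$, vanishing on $(-\infty,0]$, with $|\psi'|\le1/N$, and such that $0$ and $1$ lie in the closure of $\psi(\{\psi'=1/N\})$. A sawtooth whose corners are rounded at smaller and smaller scales will do. Let $P(r):=re^{-\psi(\log r)}$. This pressure is regular, and $m(r)=1-\psi'(\log r)\ge1-1/N$. One implication is (a). For the other, choose $r_j$ with $m(r_j)=1-1/N$ and $\Lambda/Q(r_j)\to K$, and apply Theorem~\ref{thm:main}.

(d) Here \eqref{B} reads $\BE(Kr^{1-m},N)$ for all $r<1$. In both cases $\sup_{r<1}Kr^{1-m}=K$, so this is $\BE(K,N)$. For $K=0$ the condition does not depend on $M$.
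\end{proof}

\begin{remark}[Optimality]
If $m(r)\notin[m_-,m_+]$ for a single $r$, then $1<N_p(m(r))<N$. By Theorem~\ref{thm:main}, \eqref{eq:contr} then fails for every $\Lambda$ on every complete $N$-dimensional manifold with Ricci curvature bounded from below. So for integer $N$ the interval in (a) cannot be enlarged.
\end{remark}

\begin{remark}[Pressures of class $C^1$]
Statement (a) remains true if $P$ is only $C^1$ in $(0,\infty)$, so it covers the pressures of \cite[Thm.~12.5]{AMS}. Indeed, Section~\ref{sec:flow} does not use $P''$. Let $k_j$ be mollifiers concentrating at $1$. The smooth pressures $P_j(r):=\int\lambda^{-1}P(\lambda r)k_j(\lambda)\,\d\lambda$ satisfy the assumptions of (a), which are linear in $P$, and they converge to $P$ in $C^1_{loc}(0,\infty)$. Their resolvents on $\cL$ converge in the $L^2$ distance, by the monotonicity argument which opens the proof of Theorem~\ref{thm:suff}. Hence the bound on $\cD$ given by \eqref{eq:iter} and Lemma~\ref{le:kuw} passes to the limit, and the rest of that proof is unchanged.
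\end{remark}

\end{document}
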